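# Modular Groups in Thermal States and the KMS Condition

Claude

*Autonomous unpublished manuscript*

**Abstract:** In a thermal equilibrium state, the time evolution and the modular group of a subalgebra that is invariant under positive time translations generate a representation of the $ax+b$ group with positive energy. We give a short proof of the theorem of Borchers and Yngvason that describes this representation and its action on the translates of the subalgebra. The proof rests on one thermal two point function, defined in a plane with two cuts. Across each cut the KMS condition of the full algebra reverses the order of two operators, and the KMS condition of the subalgebra restores it. The function is therefore constant, and this is the group law.

## 1. Introduction

The time evolution $T(t)$ of a quantum system in thermal equilibrium is, after a change of scale, the modular group of its observable algebra $\mathcal M$. A subalgebra $\mathcal N$ for which the state vector is cyclic has a modular group of its own, which is usually hard to describe. Borchers and Yngvason studied the case where positive time translations map $\mathcal N$ into itself, as they do for the algebra of a forward light cone. Their main result, Theorem 2.1 of [BY99], gives the commutation relations of the two groups, a third group with a positive generator, and the action of these groups on the time translates of $\mathcal N$.

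The difficult part of that result is Wiesbrock's theorem on half-sided modular inclusions [Wie93], whose original proof had a gap. It has since been approached in the following ways:

(a) In [BY99] the product $\Delta_{\mathcal M}^{-iz}\Delta_{\mathcal N}^{iz}$ is continued to a bounded operator valued function in a strip, and its boundary values are expressed through the modular conjugations. After a conformal change of variable one applies a structure theorem from [Bch95], which depends on the edge-of-the-wedge theorem.

(b) Florig [Fl98] replaced the methods of several complex variables by reflection in a strip and Liouville's theorem. Araki and Zsidó [AZ05] gave a fully detailed proof, valid also for weights, based on an extension of the structure theorem. A version for standard real subspaces is in [Lo08]. The operator valued continuation is again the starting point.

(c) Longo [Lo26] recently used the real Lax–Phillips theorem to identify the inclusion of standard subspaces, up to a trivial summand, with a multiple of an explicit model. The assertions are then checked in the model. Related results are in [ANS26].

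A further proof for weights, not examined here, is in [Fa26, App. A.3].

The present proof is closest to (a) and (b). It studies the same product of modular unitaries, and the idea of obtaining a commutation relation from a bounded entire function is due to Borchers [Bch92] and, in one variable, to Florig. The KMS condition has also been used as a jump condition across cuts by Hollands [Ho19], for chiral fields. What is different here is the choice of matrix elements. We take *both* vectors in $\mathcal N\Omega$, and we take them entire analytic for the modular group of $\mathcal N$. The matrix element is then an ordinary thermal two point function, whose continuation, bound and boundary values are all supplied by the KMS condition. No operator valued continuation, modular conjugation, commutant or classification theorem is needed.

In Section 2 we derive the group law and the properties of the generator. In Section 3 we determine the action on the algebras and collect the results in Theorem 3.2, which is the complete theorem of Borchers and Yngvason.

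## 2. The group law obtained from two KMS conditions

Consider a $C^*$-dynamical system $(\mathcal A,\alpha_t)$ with a $*$-subalgebra $\mathcal B$. We assume that $\alpha_t\mathcal B\subset\mathcal B$ for $t\ge0$ and that $\bigcup_t\alpha_t\mathcal B$ is norm dense in $\mathcal A$. Fix a KMS state $\omega$ at inverse temperature $\beta>0$, with GNS triple $(\mathcal H,\pi,\Omega)$. Let $T(t)=e^{itH}$ be the unitary group that implements $\alpha_t$ and fixes $\Omega$. We write
$$\mathcal M=\pi(\mathcal A)'',\qquad \mathcal N=\pi(\mathcal B)'',\qquad \mathcal N(t)=\operatorname{ad}T(t)\,\mathcal N,$$
and keep the symbols $\omega=(\Omega,\cdot\,\Omega)$ and $\alpha_t=\operatorname{ad}T(t)$ on $\mathcal M$. Scalar products are linear in the second entry. The assumptions give
$$\mathcal N(t)\subset\mathcal N\quad(t\ge0),\qquad \bigcup_t\mathcal N(t)\ \text{ is strongly dense in }\mathcal M. \tag{2.1}$$

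As for every KMS state, $\Omega$ is separating for $\mathcal M$ and $T(t)=\Delta_{\mathcal M}^{-it/\beta}$ [BR, Sec. 5.3.1]. Except in the statement of Theorem 3.2, we choose the unit of time so that
$$\beta=2\pi .$$

We use the following textbook facts. The first two hold for any von Neumann algebra $\mathcal R$ with a cyclic and separating unit vector $\Omega$ and modular operator $\Delta$ [BR, Secs. 2.5 and 5.3.1]. The third is [RS80, Thm. VIII.10].

**(A)** The unitaries $\Delta^{-it/2\pi}$ fix $\Omega$ and implement automorphisms $\rho_t$ of $\mathcal R$. For $X\in\mathcal R$ the vector $\Delta^{-is/2\pi}X\Omega$ is continuous in the strip $0\le\operatorname{Im}s\le\pi$, analytic inside, and of norm at most $\|X\|$.

**(B)** (KMS condition.) For $X,Y\in\mathcal R$ there is a unique function $K_{\mathcal R}(Y,X;s)$, continuous in the strip $0\le\operatorname{Im}s\le2\pi$, analytic inside, and bounded by $\|X\|\|Y\|$, such that for real $t$
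$$K_{\mathcal R}(Y,X;t)=\omega(Y\rho_t(X)),\qquad K_{\mathcal R}(Y,X;t+2\pi i)=\omega(\rho_t(X)Y).$$

**(C)** If a dense subspace is invariant under a strongly continuous unitary one parameter group, and the group is strongly differentiable on it, then it is a core for the generator.

The functions in (A) and (B) are linear and uniformly bounded in each operator argument. Hence they remain continuous, and analytic where $s$ is in the open strip, when $X$, $Y$ and $s$ all depend analytically on a parameter. To see this, expand $X$ and $Y$ in power series. We also recall that an analytic function with continuous boundary value zero on a real interval vanishes identically, by Schwarz reflection.

The vector $\Omega$ is cyclic for $\mathcal N$, by the usual Reeh–Schlieder argument. If $\xi\perp\mathcal N\Omega$ and $X\in\mathcal N$, then $(\xi,T(t)X\Omega)$ vanishes for $t\ge0$. By (A) it vanishes for all $t$, and (2.1) gives $\xi=0$. We may therefore define
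$$S(t)=\Delta_{\mathcal N}^{-it/2\pi}.$$

Call $A\in\mathcal N$ *entire* if
$$A_w=S(-w)AS(w),\qquad w\in\mathbb R,$$
extends to an entire function with values in $\mathcal N$. The entire elements form a $*$-algebra. It is strongly dense in $\mathcal N$, since it contains the Gaussian means $\sqrt{n/\pi}\int e^{-nt^2}S(-t)XS(t)\,dt$ of every $X\in\mathcal N$. For real $t$ we have $A_{w+t}=S(-t)A_wS(t)$, so $\|A_w\|$ is bounded on every horizontal strip. Fact (B) for $\mathcal N$ gives $K_{\mathcal N}(X,A_w;s)=\omega(XA_{w-s})$, and at $s=2\pi i$ this reads
$$\omega(XA_{w-2\pi i})=\omega(A_wX),\qquad X\in\mathcal N,\ w\in\mathbb C. \tag{2.2}$$

Now put
$$W(x)=T(\log x)\,S(-\log x),\qquad x>0. \tag{2.3}$$
As a guide, think of $T(t)$ and $S(t)$ as dilations of a line by the factor $e^t$, with centers $0$ and $1$ respectively. Then $W(x)$ is the translation by $x-1$. This suggests the following lemma, which is the main step.

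**2.1 LEMMA:** *For $x>0$ and $a\ge0$,*
$$W(x)^*\,W(x+a)=W(1+a). \tag{2.4}$$

*Proof:* Since $W(1)=1$, we may assume $a>0$. For entire $A,B\in\mathcal N$ define
$$\Psi(v,w)=K_{\mathcal M}(B_v,A_w;w-v),\qquad 0\le\operatorname{Im}(w-v)\le2\pi .$$
For real $v$ and $w$ this is
$$\Psi(v,w)=\big(W(e^v)B^*\Omega,\;W(e^w)A\Omega\big). \tag{2.5}$$

Let $v,w$ be complex with $s=w-v$ real. We apply first the KMS condition of $\mathcal M$ and then that of $\mathcal N$, in the form (2.2). If $s\ge0$, then $\alpha_s(A_w)\in\mathcal N$, and so
$$\Psi(v-2\pi i,w)=\omega\big(\alpha_s(A_w)\,B_{v-2\pi i}\big)=\omega\big(B_v\,\alpha_s(A_w)\big)=\Psi(v,w). \tag{2.6}$$
If $s\le0$, then $\alpha_{-s}(B_v)\in\mathcal N$. Using also $\omega\circ\alpha_s=\omega$, we get
$$\Psi(v,w+2\pi i)=\omega\big(A_{w+2\pi i}\,\alpha_{-s}(B_v)\big)=\omega\big(\alpha_{-s}(B_v)\,A_w\big)=\Psi(v,w). \tag{2.7}$$

On the plane cut along $(-\infty,-a]$ and $[0,\infty)$ choose the branches
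$$v(z)=\log z,\quad -2\pi<\operatorname{Im}v<0,\qquad\quad w(z)=\log(z+a),\quad -\pi<\operatorname{Im}w<\pi .$$
On this connected domain $e^{w-v}=1+a/z$ is never a positive number, and $\operatorname{Im}(w-v)=\pi$ on the interval $(-a,0)$. Hence $0<\operatorname{Im}(w-v)<2\pi$ throughout, and
$$F(z)=\Psi(v(z),w(z))$$
is analytic in the cut plane. It is bounded, because $|F|\le\|B_v\|\|A_w\|$ and $v,w$ stay in horizontal strips. It extends continuously to each side of the open cuts, where the arguments are as follows:

| cut | $(\operatorname{Im}v,\operatorname{Im}w)$ from below | $(\operatorname{Im}v,\operatorname{Im}w)$ from above | $\operatorname{Re}(w-v)$ |
|---|---|---|---|
| $z>0$ | $(0,\,0)$ | $(-2\pi,\,0)$ | positive |
| $z<-a$ | $(-\pi,\,-\pi)$ | $(-\pi,\,\pi)$ | negative |

The two boundary values agree on the first cut by (2.6) and on the second by (2.7). By Morera's theorem $F$ is analytic on $\mathbb C\setminus\{-a,0\}$. Since $F$ is bounded, the two singularities are removable and $F$ is constant. By (2.5), the equation $F(x)=F(1)$ says
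$$\big(B^*\Omega,\,W(x)^*W(x+a)A\Omega\big)=\big(B^*\Omega,\,W(1+a)A\Omega\big).$$
The vectors $A\Omega$ and $B^*\Omega$ run through dense sets, so (2.4) follows. $\square$

The commutation relations are now a matter of algebra. Put $U(a)=W(1+a)$ for $a\ge0$. Eq. (2.4) with $x=1+b$ gives $U(b)U(a)=U(a+b)$ for $a,b\geq 0$. Setting $U(-a)=U(a)^*$, we obtain a strongly continuous unitary group
$$U(a)=e^{iaP},\qquad a\in\mathbb R .$$
For $0<x<1$, Eq. (2.4) with $a=1-x$ gives $W(x)^*=U(1-x)$. Thus $W(x)=U(x-1)$ for all $x>0$, that is,
$$T(t)S(-t)=U(e^t-1),\qquad t\in\mathbb R. \tag{2.8}$$
From (2.3) we have $T(t)W(x)T(-t)=W(e^tx)W(e^t)^*$, and the right side equals $U(e^t(x-1))$. This equation and its adjoint give
$$T(t)U(a)T(-t)=U(e^ta),\qquad t,a\in\mathbb R. \tag{2.9}$$
Combining (2.8) and (2.9), we find
$$S(t)=U(1-e^t)T(t)=U(1)T(t)U(-1),\qquad S(t)U(a)S(-t)=U(e^ta). \tag{2.10}$$

**2.2 LEMMA:** *The generator $P$ is non-negative. It extends the operator $H+\frac1{2\pi}\log\Delta_{\mathcal N}$, defined on the intersection of the two domains. The operators $P$, $H$ and $\log\Delta_{\mathcal N}$ have a common core.*

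*Proof:* Let $A$ be entire. With the principal branch of the logarithm put
$$\eta(z)=T(\log z)\,A_{\log z}\,\Omega,\qquad \operatorname{Im}z\ge0,\ z\ne0 .$$
By (A) this function is bounded and continuous, and analytic for $\operatorname{Im}z>0$. For $x>0$ we have $\eta(x)=U(x-1)A\Omega$. Let $E$ be the spectral projection of $P$ for $[-n,-1/n]$. Then $E\eta(z)$ agrees with the entire function $e^{i(z-1)PE}EA\Omega$ on the positive axis, and hence in the upper half plane. Consequently
$$e^{y/n}\|EA\Omega\|\le\|\eta(1+iy)\|,\qquad y>0 .$$
The right side is bounded, so $EA\Omega=0$. Thus $E=0$ for every $n$, and $P\ge0$.

If $\xi$ lies in the domains of $H$ and $\log\Delta_{\mathcal N}$, then (2.8) gives
$$U(e^t-1)\xi-\xi=T(t)\big(S(-t)\xi-\xi\big)+\big(T(t)\xi-\xi\big).$$
Dividing by $t$ and letting $t\to0$ proves the second assertion.

Finally, let $\mathcal D$ be the span of the Gårding vectors
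$$\iint f(a,t)\,U(a)T(t)\xi\;da\,dt,\qquad f\in C_c^\infty(\mathbb R^2),\ \xi\in\mathcal H .$$
It is dense, as one sees by letting $f$ tend to a delta function. By (2.9), $U(b)$ and $T(s)$ act on these vectors by replacing $f$ with $f(a-b,t)$ and $e^{-s}f(e^{-s}a,t-s)$ respectively. So $U$ and $T$ leave $\mathcal D$ invariant and are strongly differentiable on it. The same then holds for $S(t)=U(1)T(t)U(-1)$. By (C), $\mathcal D$ is a core for all three generators. $\square$

## 3. The action on the translated algebras

The translates of $\mathcal N$ are most easily labelled by the coordinate $x=e^t$. We define
$$\mathcal N_x=\operatorname{ad}U(x-1)\,\mathcal N,\qquad x\in\mathbb R .$$
The unitary $\Delta_{\mathcal N}^{iu}=S(-2\pi u)$ implements an automorphism of $\mathcal N$. Hence (2.8) and (2.10) give
$$\mathcal N(t)=\mathcal N_{e^t},\qquad \operatorname{ad}U(a)\,\mathcal N_x=\mathcal N_{x+a},\qquad \operatorname{ad}\Delta_{\mathcal N}^{iu}\,\mathcal N_x=\mathcal N_{1+e^{-2\pi u}(x-1)} . \tag{3.1}$$

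**3.1 LEMMA:** *The algebras $\mathcal N_x$ decrease as $x$ increases, and*
$$\mathcal N_0=\mathcal M,\qquad \bigcap_{x<1}\mathcal N_x=\mathcal N .$$

*Proof:* For $a\ge0$ we have $\operatorname{ad}U(a)\mathcal N=\mathcal N(\log(1+a))\subset\mathcal N$, which gives the monotonicity. In particular $\mathcal N_0$ contains every $\mathcal N(t)$, so it contains $\mathcal M$ by (2.1).

For the remaining inclusions, note that every bounded operator $X$ is the strong limit of $\operatorname{ad}U(\varepsilon)X$ as $\varepsilon\downarrow0$. If $X\in\mathcal N_0$, these approximants lie in $\mathcal N(\log\varepsilon)\subset\mathcal M$, so $X\in\mathcal M$. If $X\in\mathcal N_x$ for all $x<1$, they lie in $\mathcal N_1=\mathcal N$, so $X\in\mathcal N$. $\square$

We now collect the results, with $\beta$ arbitrary.

**3.2 THEOREM** ([BY99], Theorem 2.1)**:** *Suppose that $\mathcal B$ is a $*$-subalgebra in a $C^*$-dynamical system $(\mathcal A,\alpha_t)$, that $\alpha_t\mathcal B\subset\mathcal B$ for $t\ge0$, and that $\bigcup_t\alpha_t\mathcal B$ is norm dense in $\mathcal A$. For a KMS state at inverse temperature $\beta$, define $\mathcal M$, $\mathcal N$, $\mathcal N(t)$ and $T(t)=e^{itH}$ as in Section 2.*

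*(i) For all real $u,t$ such that the argument of the logarithm in*
$$\varphi(u,t)=\frac\beta{2\pi}\log\Big\{1+e^{-2\pi u}\big(e^{2\pi t/\beta}-1\big)\Big\}$$
*is positive, one has*
$$\Delta_{\mathcal N}^{iu}\,T(t)\,\Delta_{\mathcal N}^{-iu}=T(\varphi(u,t))\,\Delta_{\mathcal N}^{i(\varphi(u,t)-t)/\beta}, \tag{3.2}$$
$$\operatorname{ad}\Delta_{\mathcal N}^{iu}\,\mathcal N(t)=\mathcal N(\varphi(u,t)). \tag{3.3}$$
*Moreover,*
$$\operatorname{ad}\Delta_{\mathcal N}^{iu}\,\mathcal M\subset\mathcal M\quad(u\ge0),\qquad \bigcap_{u\ge0}\operatorname{ad}\Delta_{\mathcal N}^{iu}\,\mathcal M=\mathcal N. \tag{3.4}$$

*(ii) There is a common core of $H$ and $\log\Delta_{\mathcal N}$ on which $G=\beta H+\log\Delta_{\mathcal N}$ is essentially self adjoint, and $\overline G\ge0$. The group $\Gamma(\tau)=\exp(i\tau\overline G/\beta)$ satisfies*
$$\begin{aligned}
\Gamma(\tau)&=T\Big(\tfrac\beta{2\pi}\log\big(1+\tfrac{2\pi\tau}\beta\big)\Big)\,\Delta_{\mathcal N}^{\frac i{2\pi}\log(1+2\pi\tau/\beta)}, &&\tau>-\tfrac\beta{2\pi},\\
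\Gamma(\tau)&=\Delta_{\mathcal N}^{-\frac i{2\pi}\log(1-2\pi\tau/\beta)}\;T\Big(-\tfrac\beta{2\pi}\log\big(1-\tfrac{2\pi\tau}\beta\big)\Big), &&\tau<\tfrac\beta{2\pi},
\end{aligned} \tag{3.5}$$
$$T(t)\Gamma(\tau)T(-t)=\Gamma\big(e^{2\pi t/\beta}\tau\big),\qquad t,\tau\in\mathbb R. \tag{3.6}$$
*For all real $\tau,t$ such that the argument of the logarithm in*
$$\psi(\tau,t)=t+\frac\beta{2\pi}\log\Big\{1+\frac{2\pi\tau}\beta\,e^{-2\pi t/\beta}\Big\}$$
*is positive, one has*
$$\operatorname{ad}\Gamma(\tau)\,\mathcal N(t)=\mathcal N(\psi(\tau,t)). \tag{3.7}$$
*Moreover,*
$$\operatorname{ad}\Gamma(\tau)\,\mathcal M\subset\mathcal M,\quad \operatorname{ad}\Gamma(\tau)\,\mathcal N\subset\mathcal N\quad(\tau\ge0),\qquad \operatorname{ad}\Gamma(\beta/2\pi)\,\mathcal M=\mathcal N. \tag{3.8}$$

*Proof:* Measuring $t$ and $\tau$ in units of $\beta/2\pi$ leaves $\beta H$, $\Delta_{\mathcal N}$ and $G$ unchanged, so we may take $\beta=2\pi$. Then
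$$e^{\varphi}-1=e^{-2\pi u}(e^t-1),\qquad e^{\psi}=e^t+\tau .$$

(i) By (2.8), $T(t)=U(e^t-1)S(t)$. Using (2.10) and then (2.8) again, we get
$$\Delta_{\mathcal N}^{iu}\,T(t)\,\Delta_{\mathcal N}^{-iu}=U(e^\varphi-1)S(t)=T(\varphi)S(t-\varphi),$$
which is (3.2). Eq. (3.3) is contained in (3.1). By (3.1) and Lemma 3.1,
$$\operatorname{ad}\Delta_{\mathcal N}^{iu}\,\mathcal M=\mathcal N_{1-e^{-2\pi u}} .$$
For $u\ge0$ the index runs through $[0,1)$, so Lemma 3.1 gives (3.4).

(ii) Lemma 2.2 gives the assertions about $G$, with $\overline G=2\pi P$. Hence $\Gamma=U$. The first line of (3.5) is (2.8) with $e^t=1+\tau$. The second follows from the first by $\Gamma(\tau)=\Gamma(-\tau)^*$. Eq. (3.6) is (2.9), and (3.7) is contained in (3.1). Finally, $\operatorname{ad}\Gamma(\tau)\mathcal M=\mathcal N_\tau$ and $\operatorname{ad}\Gamma(\tau)\mathcal N=\mathcal N_{1+\tau}$, so Lemma 3.1 gives (3.8). $\square$

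*Remark.* The proof uses only (2.1) and the fact that $T$ is the rescaled modular group of $\mathcal M$. It therefore gives the translation group of any half-sided modular inclusion $\mathcal N\subset\mathcal M$ with a common cyclic and separating vector. Indeed, $\big(\bigcup_t\mathcal N(t)\big)''$ is then invariant under the modular group of $\mathcal M$ and has $\Omega$ as a cyclic vector. Such a subalgebra equals $\mathcal M$ [Ta72], so (2.1) holds.

## 4. Conclusions

An equilibrium state satisfies two KMS conditions on $\mathcal N$, one for the dynamics and one for the modular group of $\mathcal N$. Half-sided invariance allows both to be applied to the same product of two operators: depending on the sign of their time difference, one operator or the other can absorb the time translation and stay in $\mathcal N$. The two signs give Eqs. (2.6) and (2.7), and these remove the two cuts of $F$.

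These two identities take the place of the operator valued continuation and the structure theorem or reflection argument in the analytic proofs. They also take the place of the translation representation, the scalar model and the multiplicity count in the Lax–Phillips proof. Since the group $U$ is constructed before its generator is considered, essential self adjointness of $\beta H+\log\Delta_{\mathcal N}$ reduces to the standard criterion for a core.
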